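\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\mc}{\mathcal}
\newcommand{\covol}{\operatorname{covol}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Kap}{\operatorname{Cap}}

\begin{document}

\title[Growth of the frequency spectrum]{The growth of the frequency spectrum of a typical cut and project set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the number of distinct frequencies of patches of size $r$ in a $k$-to-$d$ cut and project set whose window is an integer parallelotope. Haynes, Koivusalo, Sadun and Walton showed that this number is almost always at most $(\log r)^{(d+1)(k-d)+\epsilon}$. For their type $2$ patches we replace $(d+1)(k-d)$ by $1/2$, which is optimal for every patch shape when $d=2$. For cubical patches we find the optimal exponent in all dimensions: it is $\lfloor d^2/4\rfloor/(d(d-1))$. The same exponents govern the number of distinct gaps of a typical linear form modulo one. For type $1$ patches we improve the known bound and extend it to all convex shapes.
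\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}

By the three gap theorem, the first $N$ multiples of a real number cut the circle into arcs of at most three lengths. The corresponding question for a linear form in $d\ge2$ variables, evaluated at the integer points of a dilated convex set, goes back to Erd\H{o}s (see \cite{GS}). Boshernitzan and Dyson showed that the number of lengths stays bounded if the form is badly approximable. Their proof appears in \cite{BHJRS}, along with examples where the number is unbounded.

Haynes, Koivusalo, Sadun and Walton \cite{HKSW} related this question to the number of distinct frequencies of patches of size $r$ in a cut and project set. For almost every $k$-to-$d$ cut and project set with an integer parallelotope as window, they bounded that number by
\begin{equation}\label{EQN.Old}
(\log r)^{(1+\epsilon)(d+1)(k-d)}.
\end{equation}
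Haynes and Marklof \cite{HM} then proved that, for almost every linear form, the number of gap lengths is unbounded but has finite lower limit. Their theorem gives no rate. More recently Kim \cite{Kim} bounded the largest gap of a typical form by $r^{-d}(\log r)^{1+\epsilon}$, and Haynes \cite{Hay} obtained lower bounds for the number of gaps of cubic forms over rectangles of varying shape. To our knowledge \eqref{EQN.Old} is the best almost everywhere upper bound in the literature, and the true power of $\log r$ was not known for any $d\ge 2$.

In this paper we find that power for cubes in every dimension, and for all shapes in the plane. Counting all differences which are smaller than the largest gap would lead to the exponent $1$. The true exponents are smaller, and to reach them we have to use the position of the two endpoints of a gap.

\subsection{Definitions and results}

We work in the setting of \cite{HKSW}. Let $2\le d<k$ and $q=k-d$. Let $E\subset\R^k$ be the graph of a linear map $L:\R^d\to\R^q$, with $E+\Z^k$ dense in $\R^k$. Put $F=\{0\}\times\R^q$, and let $F_0$ be a complement of $E$ with $F_0\cap\Z^k=\{0\}$. Write $\pi_1$ and $\pi_2$ for the projections onto $E$ along $F_0$ and $F$, and $\pi^*$ for the projection onto $F$ along $E$. The {\bf window} $\mc W\subset F$ is a parallelotope generated by $q$ independent vectors of $F\cap\Z^k$. For $s\in\R^k$ such that $\pi^*(\Z^k+s)$ avoids $\partial\mc W$, the {\bf cut and project set} is
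\[Y=\{\pi_1(z): z\in\Z^k+s,\ \pi^*(z)\in\mc W\}.\]
Each $y\in Y$ has a unique lift $\tilde y\in\Z^k+s$.

Fix a bounded convex set $K\subset\R^d$ with $0$ in its interior, and let $\Omega=\{(x,L(x)):x\in K\}$. For $i=1,2$, the {\bf type $i$ patch} of size $r$ at $y$ is
\[P_i(y,r)=\{y'\in Y:\pi_i(\tilde y'-\tilde y)\in r\Omega\}.\]
Its {\bf frequency} is the asymptotic proportion of points $y'\in Y$ with $P_i(y',r)-y'=P_i(y,r)-y$. The {\bf frequency spectrum} $\xi_i(r)$ is the set of all these frequencies. The bound \eqref{EQN.Old} is stated in \cite[Theorem 1.2]{HKSW} for $\#\xi_2(r)$, and for $\#\xi_1(r)$ when $K$ is a hypercube.

In the following theorems the exceptional null set of maps $L$ may depend on $K$, but not on $\mc W$, $F_0$ or $s$.

\begin{theorem}\label{THM.Convex}
Let $K$ be arbitrary. For almost every $L$, every $\epsilon>0$ and all sufficiently large $r$,
\[\#\xi_2(r)\le(\log r)^{1/2+\epsilon}\qquad\text{and}\qquad\#\xi_1(r)\le(\log r)^{(k-d)/2+\epsilon}.\]
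\end{theorem}

To discuss optimality, put
\[\gamma_i=\limsup_{r\to\infty}\frac{\log\#\xi_i(r)}{\log\log r}\qquad\text{and}\qquad\theta_d=\frac{\lfloor d^2/4\rfloor}{d(d-1)}.\]
For $d=2,3,4,\ldots$ the numbers $\theta_d$ are $\frac12,\frac13,\frac13,\frac3{10},\frac3{10},\frac27,\frac27,\ldots$, and they tend to $\frac14$. Our main result is the following.

\begin{theorem}\label{THM.Cube}
Suppose that $K$ is a parallelotope, for example a hypercube. Then for almost every $L$,
\[\gamma_2=\theta_d\qquad\text{and}\qquad\theta_d\le\gamma_1\le(k-d)\theta_d.\]
\end{theorem}

For other shapes we have lower bounds.

\begin{theorem}\label{THM.Lower}
For every $K$ and almost every $L$ we have $\gamma_1,\gamma_2\ge1/d$. If $d$ is odd and $K$ is a simplex, then also $\gamma_1,\gamma_2\ge(d-1)/(3d-1)$.
\end{theorem}

Thus when $d=2$ we have $\gamma_2=1/2$ for every shape and every $k$. For odd $d\ge7$ the bound for the simplex exceeds $\theta_d$, so the hypothesis on $K$ in Theorem \ref{THM.Cube} cannot be dropped. Taking $k=d+1$, $\mc W=\{0\}\times[0,1]$ and $K=(-1,1]^d$ gives the following statement about gaps.

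\begin{corollary}
Let $G_N(\alpha)$ be the number of distinct gaps between the points $\alpha\cdot p\bmod 1$, for $p\in\{1,\ldots,N\}^d$. For almost every $\alpha\in\R^d$,
\[\limsup_{N\to\infty}\frac{\log G_N(\alpha)}{\log\log N}=\frac{\lfloor d^2/4\rfloor}{d(d-1)}.\]
\end{corollary}

Two questions are not settled here. We do not determine $\gamma_1$ when $k-d\ge2$. When $d\ge3$ and $K$ is a general convex set, we only place $\gamma_2$ between $1/d$ and $1/2$.

The translation of gaps problems to the space of lattices is due to Marklof and Str\"ombergsson \cite{MS} and to Haynes and Marklof \cite{HM}. The passage from measure estimates on that space to almost everywhere laws follows the pattern of Kleinbock and Margulis \cite{KM}. What is new is the estimation of the probability that a random lattice has many gaps.

\subsection{Summary of notation}
We write $|x|$ for the Euclidean norm of a vector, $|x|_\infty$ for its maximum norm, and $|D|$ for the volume of a set in the space under discussion. The symbol $\|\cdot\|$ denotes the distance to the nearest integer, or the operator norm of a matrix. A number is {\bf dyadic} if it is an integer power of $2$. Implied constants, and constants called $c$ or $C$, may depend on $k$, $K$ and parameters declared to be fixed.

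\section{Results from the geometry of numbers}\label{SEC.Lattices}

Let $\Lambda$ be a lattice in an $n$-dimensional Euclidean space, with dual $\Lambda^*$ and successive minima $\lambda_1\le\cdots\le\lambda_n$. We use the following classical facts (see \cite{Cas}).
\begin{enumerate}
\item[(G1)] $\Lambda$ has a basis with $|b_i|\asymp\lambda_i$ and $\prod|b_i|\asymp\covol\Lambda$, such that for each $i$ the vectors $b_1,\ldots,b_i$ span the same space as vectors realizing the first $i$ minima.
\item[(G2)] The covering radius of $\Lambda$ is $\asymp\lambda_n\asymp1/\lambda_1(\Lambda^*)$.
\end{enumerate}
Fix a sufficiently small $c_0>0$, depending only on $d$ and $K$. Let $V(\Lambda)$ be the span of the vectors of $\Lambda$ shorter than $c_0$, let $m(\Lambda)$ be its codimension, and let $\Gamma(\Lambda)=\Lambda\cap V(\Lambda)$. From (G1) and (G2) we obtain:
\begin{enumerate}
\item[(S1)] $\Gamma(\Lambda)$ has covering radius $O_n(c_0)$ in $V(\Lambda)$.
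\item[(S2)] For any fixed ball or cube $B$ centered at $0$,
\[\#(\Lambda\cap B)\asymp\#(\Gamma(\Lambda)\cap B)\asymp1/\covol\Gamma(\Lambda).\]
\item[(S3)] The non-zero vectors in the projection of $\Lambda$ to $V(\Lambda)^\perp$ have length $\gg1$.
\end{enumerate}

A {\bf random lattice} of covolume $\delta$ is one chosen according to the $\SL_n(\R)$-invariant probability measure. Linear isomorphisms take random lattices to random lattices. A tuple of lattice vectors is {\bf primitive} if it extends to a basis. For an independent tuple $\omega=(\omega_1,\ldots,\omega_m)$ we put $|{\wedge}\omega|=|\omega_1\wedge\cdots\wedge\omega_m|$. We need the following form of Siegel's mean value theorem \cite{Sie}.

\begin{lemma}\label{LEM.Siegel}
Let $1\le m<n$ and let $\Lambda$ be a random lattice of covolume $\delta$ in $\R^n$. Let $\Gamma_\omega$ denote a random lattice of covolume $\delta|{\wedge}\omega|$ in $\omega^\perp$. There is a constant $c_{n,m}>0$ such that, for every Borel function $f\ge0$,
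\[\EE\sum_{\omega\in(\Lambda^*)^m\ \mathrm{primitive}}f(\omega,\Lambda\cap\omega^\perp)=c_{n,m}\,\delta^m\int_{(\R^n)^m}\EE f(\omega,\Gamma_\omega)\,d\omega.\]
\end{lemma}
\begin{proof}
This is Siegel's unfolding argument. By scaling we may take $\delta=1$. The group $\SL_n(\Z)$ is transitive on primitive $m$-tuples, and $\SL_n(\R)$ is transitive on independent $m$-tuples and preserves $d\omega$. The stabilizer is $\SL_{n-m}(\R)\ltimes\R^{m(n-m)}$, and its integer points form a lattice in it. Unfolding therefore gives an integral over $\omega$ of an average over a finite volume quotient of the stabilizer. In this average $\Lambda\cap\omega^\perp$ has covolume $|{\wedge}\omega|$, and its law is invariant under $\SL(\omega^\perp)$.
\end{proof}

Let $D$ be a convex body, symmetric about $0$ in the first estimate below. For a random lattice of covolume $\delta$,
\begin{align}
\PP(\Lambda\cap D\ne\{0\})&\ll|D|/\delta,\label{EQN.Hit}\\
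\PP(\Lambda\text{ misses some translate of }D)&\ll\delta/|D|.\label{EQN.Miss}
\end{align}
Both are obvious if $n=1$. For $n\ge2$, \eqref{EQN.Hit} is the case $m=1$ of the lemma with $\Lambda$ and $\Lambda^*$ exchanged. For \eqref{EQN.Miss} (compare \cite{AM,Str}), John's theorem reduces us to the unit ball. By (G2), $\Lambda^*$ then has a non-zero vector of length $\ll1$, and we apply \eqref{EQN.Hit} to $\Lambda^*$.

The next two lemmas are our tools for upper and lower bounds, respectively.

\begin{lemma}\label{LEM.Upper}
Let $1\le m<n$, and let $\mc F$ be a Borel set of lattices of rank $n-m$ in $\R^n$. Let $\Gamma_\delta$ be a random lattice of covolume $\delta$ in a uniformly random subspace of codimension $m$. Then, for a random lattice $\Lambda$ of any covolume,
\[\PP\big(m(\Lambda)=m,\ \Gamma(\Lambda)\in\mc F\big)\ll\sup_{\delta>0}\,\delta^m\,\PP(\Gamma_\delta\in\mc F).\]
In particular, for a fixed ball $B$ centered at $0$ and $T\ge1$,
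\begin{equation}\label{EQN.Many}
\PP\big(m(\Lambda)\ge m,\ \#(\Lambda\cap B)\ge T\big)\ll T^{-m}.
\end{equation}
\end{lemma}
\begin{proof}
The lattice $\Lambda^*\cap V(\Lambda)^\perp$ is dual to the projection in (S3). By (G1) and (G2) it has a basis $\omega$ in the rotation invariant set
\[\Xi=\{\omega:|\omega_i|\le C\text{ for all }i,\ \ |\omega_1|\cdots|\omega_m|\le C|{\wedge}\omega|\}.\]
Put $\delta(\omega)=|{\wedge}\omega|\covol\Lambda$. By Lemma \ref{LEM.Siegel} and rotation invariance, the probability is
\[\ll\int_\Xi|{\wedge}\omega|^{-m}\,\delta(\omega)^m\,\PP(\Gamma_{\delta(\omega)}\in\mc F)\,d\omega.\]
Since $m<n$, the function $|{\wedge}\omega|^{-m}\ll\prod|\omega_i|^{-m}$ is integrable over $\Xi$. This proves the first claim, and \eqref{EQN.Many} follows by (S2).
\end{proof}

\begin{lemma}\label{LEM.Lower}
Let $1\le m<n$. Fix a compact set $\mc O$ of independent $m$-tuples, and then a sufficiently small $\epsilon>0$. Let $\delta$ be small and let $\Xi\subset\mc O$ be a Borel set. Suppose that, for each $\omega\in\Xi$, the pair $(\omega,\Gamma_\omega)$ has a certain Borel property with probability at least $1/4$. Then, with probability $\gg\delta^m|\Xi|$, the dual of a random lattice $\Lambda$ of covolume $\delta$ contains a primitive $\omega\in\Xi$ such that $(\omega,\Lambda\cap\omega^\perp)$ has the property and $\Lambda\cap\omega^\perp$ has covering radius at most $\epsilon$.
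\end{lemma}
\begin{proof}
By \eqref{EQN.Miss} the covering radius of $\Gamma_\omega$ exceeds $\epsilon$ with probability $O(\delta)$. Hence the expected number of such $\omega$ is $\gg\delta^m|\Xi|$. If one exists, then $\omega^\perp$ is spanned by lattice vectors of length $O(\epsilon)$. Every dual vector which occurs in a tuple of $\mc O$ vanishes on these, so it is a bounded integer combination of the $\omega_i$. The number of such tuples is therefore always $O(1)$.
\end{proof}

We will also use the fact that a lattice $\Gamma$ with covering radius at most $\epsilon$ has $\gg_\epsilon1/\covol\Gamma$ points in every ball of radius $2\epsilon$. This follows by considering its Voronoi cells.

Finally, let $\mc X$ be the space of lattices of covolume $1$ in $\R^d\times\R$, with invariant probability measure $\mu$. For $\beta\in\R^d$ and $R>1$ put
\[\Lambda(\beta,R)=\{(p/R,\ R^d(\beta\cdot p+l)):p\in\Z^d,\ l\in\Z\}\in\mc X.\]
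Bj\"orklund and Gorodnik \cite[Section 2]{BG}, extending work of Kleinbock and Margulis, proved that there is a $c>0$ such that, for $\phi_1,\phi_2\in C_c^\infty(\mc X)$ and $1<R_1<R_2$,
\begin{align*}
\int_{[0,1]^d}\phi_1(\Lambda(\beta,R_1))\,d\beta&=\mu(\phi_1)+O\big(R_1^{-c}\mc N(\phi_1)\big),\\
\int_{[0,1]^d}\prod_{i=1}^2\phi_i(\Lambda(\beta,R_i))\,d\beta&=\mu(\phi_1)\mu(\phi_2)+O\Big(\frac{\mc N(\phi_1)\mc N(\phi_2)}{\min(R_1,R_2/R_1)^{c}}\Big).
\end{align*}
Here $\mc N(\phi)$ is the largest supremum of the Lie derivatives of $\phi$ up to some fixed order. For a Borel set $\mc B\subset\mc X$ let
\[\mc B[\epsilon]=\{g\Lambda:\Lambda\in\mc B,\ g\in\SL_{d+1}(\R),\ \|g-1\|\le\epsilon\}.\]

\begin{lemma}\label{LEM.Equi}
\begin{enumerate}
\item[(i)] The set of $\beta\in[0,1]^d$ with $\Lambda(\beta,R)\in\mc B[\epsilon]$ has measure at least $\mu(\mc B)-O(\epsilon^{-C}R^{-c})$.
\item[(ii)] Fix $\sigma,A>0$ and let $R_j=\exp(j^{1+\sigma})$. If $\mu(\mc B_j)\gg1/j$ for large $j$, then for almost every $\beta$ we have $\Lambda(\beta,R_j)\in\mc B_j[j^{-A}]$ for infinitely many $j$.
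\end{enumerate}
\end{lemma}
\begin{proof}
By inner regularity we may assume that the sets are compact. Convolving the indicator function of $\mc B$ with a smooth bump on $\SL_{d+1}(\R)$ gives a function $0\le\phi\le1$ supported in $\mc B[\epsilon]$, with $\mu(\phi)=\mu(\mc B)$ and $\mc N(\phi)\ll\epsilon^{-C}$. This proves (i).

For (ii), form $\phi_j$ from $\mc B_j$ in the same way and let $f(\beta)=\sum_{J\le j\le J^2}\phi_j(\Lambda(\beta,R_j))$. All error terms are $O(J^C\exp(-cJ^\sigma))$. So $f$ has mean $\gg\log J$, and its variance is at most its mean plus $o(1)$. By Chebyshev's inequality, the measure of $\{f=0\}$ tends to $0$ as $J\to\infty$.
\end{proof}

\section{Gap vectors and the frequency spectrum}\label{SEC.Reduction}

In this section we reduce our theorems to estimates for random lattices. For $\beta\in\R^d$ let
\[S(\beta,r)=\{\beta\cdot p+l:p\in rK\cap\Z^d,\ l\in\Z\}.\]
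A {\bf gap} of this set is a component of its complement in $\R$.

We first recall the description of patches from \cite[Sections 3 and 4]{HKSW}. Write $\mc W=B[0,1]^q$ with $B$ an integer matrix, and let $N_i^{-1}\Z$ be the group of $i$th coordinates of $B^{-1}\Z^q$. Apply $\operatorname{diag}(N_i)B^{-1}$ to $F$. The window becomes $\prod[0,N_i]$, and $L$ becomes $p\mapsto(\beta_1\cdot p,\ldots,\beta_q\cdot p)$. The map $L\mapsto(\beta_1,\ldots,\beta_q)$ is a linear isomorphism and there are only countably many windows. We may therefore fix $\mc W$ and treat the $\beta_i$ as independent and uniformly distributed modulo $\Z^d$.

Let $w=\pi^*(\tilde y)$. The type $i$ patch at $y$ records which $z\in\Z^k$ with $\pi_i(z)\in r\Omega$ satisfy $w\in\mc W-\pi^*(z)$. The set of $w\in\mc W$ which give a particular patch is its {\bf acceptance domain}, and we ignore null sets when describing it. The frequency of a patch is the volume of its acceptance domain divided by $|\mc W|$ \cite[proof of Lemma 3.1]{HKSW}.

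For fixed $p\in\Z^d$, the boxes $\mc W-\pi^*(p,p')$ with $p'\in\Z^q$ form finitely many tilings of $F$. Their walls are exactly the hyperplanes $w_i\in\beta_i\cdot p+\Z$. It follows that the type $2$ acceptance domains of size $r$ are the boxes $Q_1\times\cdots\times Q_q\subset\mc W$ in which each $Q_i$ is a gap of $S(\beta_i,r)$. We call these boxes {\bf $r$-cells}.

Only those $z$ with $\pi^*(z)\in\mc W-\mc W$ can contribute to a patch, and for these $\pi_1(z)-\pi_2(z)$ is bounded. So there is a $c_1=c_1(L,\mc W,F_0)$ such that each type $1$ acceptance domain of size $r$ lies in one $(r-c_1)$-cell and is a union of $(r+c_1)$-cells.

Now let $\Lambda$ be a lattice in $\R^d\times\R$. We call the last coordinate of a vector its {\bf height}. A vector $v=(x,y)\in\Lambda$ with $y>0$ is a {\bf $(\rho,\eta)$-gap vector}, with {\bf base point} $t$, if
\[t,\ t+x\in(\rho+\eta)K\qquad\text{and}\qquad\Lambda\cap\big((\rho K-t)\times(0,y)\big)=\emptyset.\]
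It is an {\bf $\eta$-stable gap vector} if it is a $(1,0)$-gap vector whose base points contain a ball of radius $\eta$. For $\kappa\ge1$ we consider two statements about $K$.
\begin{enumerate}
\item[(U$_\kappa$)] There is a $C$ such that for $H\ge T\ge2$, outside a subset of $\mc X$ of measure $\ll T^{-\kappa}(\log H)^C+H^{-1}$, the number of $(\rho,H^{-2})$-gap vectors is less than $T$ for every $\rho\in[1/2,2]$.
\item[(L$_\kappa$)] There is an $A$ such that for all large $T$, on a subset of $\mc X$ of measure $\gg T^{-\kappa}$, the number of $T^{-A}$-stable gap vectors is $\gg T$.
\end{enumerate}
Call $\Lambda\in\mc X$ {\bf $H$-generic} if
\begin{enumerate}
\item[(R1)] it meets every translate of $\frac14K\times(0,H)$, and
\item[(R2)] it has no non-zero vector with $|x|\le10\diam K$ and $|y|\le1/H$.
\end{enumerate}
By \eqref{EQN.Hit} and \eqref{EQN.Miss}, the other lattices have measure $\ll1/H$. For $\rho\in[1/2,2]$ and $\eta\le1$, all gap vectors of an $H$-generic lattice have height in $[1/H,H]$.

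\begin{prop}\label{PROP.U}
If {\rm(U$_\kappa$)} holds with $1\le\kappa\le4$, then $\gamma_2\le1/\kappa$ and $\gamma_1\le q/\kappa$ for almost every $L$.
\end{prop}
\begin{proof}
For large $j$ put $R=2^j$, $H=j^8$ and $\eta=H^{-2}$. Let $G_j(\beta)$ be the largest number of $(\rho,\eta/3)$-gap vectors of $\Lambda(\beta,R)$, as $\rho$ runs over $[1,2]$.

Suppose that $\Lambda(\beta,R)=g\Lambda$, where $\Lambda$ is $H$-generic and $\|g-1\|\le H^{-4}$. Then $g^{\pm1}$ moves vectors of length $O(H)$ by only $o(\eta)$. By (R1), each $(\rho,\eta/3)$-gap vector $gv$ of $g\Lambda$ has height at most $2H$. By (R2), $g$ preserves the order of the heights of any two vectors of $\Lambda$ in $(3K-t)\times[-3H,3H]$, for $t\in 3K$. Hence $v$ is a $(\rho-\eta/3,\eta)$-gap vector of $\Lambda$ with the same base point. Lemma \ref{LEM.Equi}(i) now shows that
\[\PP(G_j(\beta)\ge T)\ll T^{-\kappa}(\log j)^C\qquad(1\le T\le j^2).\]
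It also shows that, except with probability $O(j^{-8})$, all of these gap vectors have height at most $2H$.

Fix a small $\epsilon>0$ and put $T=j^{1/\kappa+\epsilon}$. If $\prod_iG_j(\beta_i)\ge T$, there are dyadic numbers $1\le T_i\le\min(T,G_j(\beta_i))$ with $\prod T_i\ge2^{-q}T$. By independence this has probability $\ll T^{-\kappa}(\log j)^C$, which is summable in $j$. So, almost surely, for all large $j$ the height bound holds for every $\beta_i$ and
\begin{equation}\label{EQN.Product}
G_j(\beta_1)\cdots G_j(\beta_q)\le j^{1/\kappa+\epsilon}.
\end{equation}

Given a large $r$, choose $j$ with $R\le r-c_1<2R$. Call an interval a {\bf weak gap} for $\beta$ if its endpoints lie in $S(\beta,r+c_1)$ and its interior misses $S(\beta,r-c_1)$. A weak gap of length $\ell$ gives a $(\rho,\eta/3)$-gap vector of $\Lambda(\beta,R)$ of height $R^d\ell$, where $\rho=(r-c_1)/R$. Thus weak gaps for $\beta_i$ have at most $G_j(\beta_i)$ lengths, none exceeding $2HR^{-d}$. Every gap of $S(\beta_i,r)$ is a weak gap, so \eqref{EQN.Product} gives the bound for $\gamma_2$.

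For type $1$, consider an acceptance domain $\mc A$ inside an $(r-c_1)$-cell $Q=\prod Q_i$. Say that $p\in(r+c_1)K\cap\Z^d$ {\bf cuts} $Q_i$ if $\beta_i\cdot p+\Z$ meets $Q_i$, and that $p$ is {\bf multiple} if it cuts at least two sides of $Q$. We claim that almost surely, for large $r$, no cell has more than $q-1$ multiple points.

Otherwise, take $q$ multiple points and regard each as an edge joining two sides that it cuts. A multigraph with $q$ vertices and $q$ edges has a cycle, of length $2\le n\le q$ say. Taking differences of consecutive edges, we obtain distinct indices $i_1,\ldots,i_n$ and non-zero $u_1,\ldots,u_n\in\Z^d$ such that
\[u_1+\cdots+u_n=0,\qquad|u_a|\ll R,\qquad\|\beta_{i_a}\cdot u_a\|\le2HR^{-d}\quad(1\le a\le n).\]
The probability that such vectors exist is $\ll R^{d(n-1)}(HR^{-d})^n\le H^qR^{-d}$. This is summable in $j$, which proves the claim.

The domain $\mc A$ is the subset of $Q$ defined by one condition for each $p$, and this condition only involves the walls belonging to $p$. If $p$ is not multiple, its condition is either vacuous on $Q$ or selects one side of a single wall. These conditions together define a box whose sides are weak gaps. The multiple points divide each side of this box into at most $q$ weak gaps, and $\mc A$ is a union of some of the resulting boxes. Its volume is thus determined by at most $q$ lengths in each coordinate and a bounded amount of further data. Hence $\#\xi_1(r)\ll\prod_iG_j(\beta_i)^q$, and we apply \eqref{EQN.Product}.
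\end{proof}

\begin{prop}\label{PROP.L}
If {\rm(L$_\kappa$)} holds, then $\gamma_1,\gamma_2\ge1/\kappa$ for almost every $L$.
\end{prop}
\begin{proof}
Fix $\sigma>0$ and put $R=\exp(j^{1+\sigma})$, $T=j^{1/\kappa}$ and $H=j^2T^A$. Let $\mc B_j$ consist of the $H$-generic lattices in the set given by (L$_\kappa$), so that $\mu(\mc B_j)\gg1/j$. By Lemma \ref{LEM.Equi}(ii), almost surely there are infinitely many $j$ for which $\Lambda(\beta_1,R)=g\Lambda$ with $\Lambda\in\mc B_j$ and $\|g-1\|\le H^{-4}$.

Let $v$ be a $(1/H)$-stable gap vector of $\Lambda$, and write $gv=(x,y)$. Let $p/R$, with $p\in\Z^d$, be as near as possible to the center of its ball of base points. As before, $g$ preserves the order of the relevant heights and moves the relevant vectors by $o(1/H)$. So $p/R$ and $p/R+x$ lie at distance at least $1/(2H)$ from the complement of $K$. Also, no $(x',y')\in g\Lambda$ with $0<y'<y$ has $p/R+x'$ within $1/(2H)$ of $K$. Since $c_1/R=o(1/H)$, the interval of length $R^{-d}y$ which starts at $\beta_1\cdot p$ is a gap of both $S(\beta_1,R-c_1)$ and $S(\beta_1,R+c_1)$. By (R2), different vectors $v$ give different lengths.

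For $i\ge2$, the set $S(\beta_i,R-c_1)$ almost surely has $\gg R^d$ gaps modulo $1$, while $S(\beta_i,R+c_1)$ has only $O(R^{d-1})$ further points. So the two sets share a gap, and we fix one. Taking products gives boxes of $\gg T$ different volumes, each of which is both an $(R-c_1)$-cell and an $(R+c_1)$-cell. Each is then an acceptance domain of size $R$ for both types of patch. Therefore $\gamma_i\ge1/(\kappa(1+\sigma))$, and we let $\sigma\to0$.
\end{proof}

\section{Proof of Theorem \ref{THM.Convex}}\label{SEC.Convex}

By Proposition \ref{PROP.U} it is enough to prove (U$_2$). A long gap forces the lattice to lie on well separated parallel planes. If these have codimension at least two, then \eqref{EQN.Many} suffices. If they are hyperplanes, then the endpoints of the gap lie in caps of $K$, and we use the fact that few caps are large.

Let $\tilde K$ be the closure of $K-K$. For a unit vector $u$ and $w>0$, let $\Kap(u,w)$ be the set of $z\in\tilde K$ at which $u\cdot z$ is within $w$ of its maximum. The following lemma is a form of the duality between caps and polar caps in \cite{AAFM}, and like that result it uses Macbeath regions.

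\begin{lemma}\label{LEM.Caps}
The set of unit vectors $u$ with $|\Kap(u,w)|\ge A$ has spherical measure $\ll w^{d+1}/A^2$.
\end{lemma}
\begin{proof}
For $z\in\tilde K$ let $M(z)=(\tilde K-z)\cap(z-\tilde K)$. Consider the pairs $(z,u)$ with $z\in\Kap(u,w)$ and $|M(z)|\ge cA$, for a small constant $c$.

If $|\Kap(u,w)|\ge A$, then by John's theorem the cap contains a set $z_0+2\mc E$, where $\mc E$ is an ellipsoid centered at $0$ of volume $\gg A$. Every $z\in z_0+\mc E$ has $M(z)\supset\mc E$. So $u$ is paired with a set of points $z$ of volume $\gg A$.

On the other hand, if $(z,u)$ is a pair, then $z$ is within $w$ of $\partial\tilde K$, which confines it to a set of volume $\ll w$. Also $u$ lies in $wM(z)^\circ$, where $M(z)^\circ$ is the polar body. This is a convex set containing $0$, of volume $\ll w^d/A$. So for each $z$ the possible $u$ have spherical measure $\ll w^d/A$. The lemma follows from Fubini's theorem.
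\end{proof}

We now prove (U$_2$). Put $\eta=H^{-2}$. We may assume that $T$ exceeds a large power of $\log H$. Suppose that an $H$-generic lattice has at least $T$ $(\rho,\eta)$-gap vectors.

\emph{Step 1: Reduction to hyperplanes.} For one of $O(\log H)$ dyadic numbers $h$, at least $T_1\asymp T/\log H$ of these vectors have height in $[h,2h)$. Fix $h$ and divide all heights by it. The resulting random lattice $\Lambda$ has $T_1$ points in a fixed ball, and it misses a translate of $\frac12K\times(0,1)$. By (S1) we have $m(\Lambda)\ge1$. By \eqref{EQN.Many}, the case $m(\Lambda)\ge2$ has probability $\ll T_1^{-2}$.

Assume from now on that $m(\Lambda)=1$, and write $\Gamma=\Gamma(\Lambda)$ and $\delta=\covol\Gamma$. By (S2), $\delta\ll1/T_1$. By Lemma \ref{LEM.Upper} the case $\delta<\eta$ has probability $\ll\eta$, so we assume that $\delta\ge\eta$. Outside a null set we have
\[V(\Lambda)=\{(x,y):u\cdot x=\sigma y\},\qquad|u|=1,\quad\sigma>0.\]
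The projection $\bar\Gamma$ of $\Gamma$ to $\R^d$ is a lattice of covolume $\bar\delta\asymp\delta\min(1,\sigma)$.

\emph{Step 2: Two conditions on $\bar\Gamma$.} Let $l_-<l_+$ be the endpoints of the interval $u\cdot\rho K$. Define the {\bf depth} of $t\in\R^d$ to be $\min(u\cdot t-l_-,\,l_+-u\cdot t)$. For each of our gap vectors $(x,y)$ choose a base point $t$, and let $w$ be the dyadic number with
\[w\le\max\{\operatorname{depth}(t),\operatorname{depth}(t+x),\eta\}<2w.\]
By (S3) the gap vectors lie in $O(1)$ cosets of $\Gamma$. So at least $T_2\asymp T_1/\log H$ of them share the same coset, the same $w$, the same nearer endpoint $l_\pm$ for $u\cdot t$, and the same nearer endpoint for $u\cdot(t+x)$. Put
\begin{gather*}
\ell=\min(w,\sigma),\qquad\Delta=\Kap(u,w)-\Kap(u,w),\\
D=\{x\in\Delta:|u\cdot x|\le\sigma\}.
\end{gather*}
The central section $\Delta\cap u^\perp$ is the largest section of $\Delta$ orthogonal to $u$, and $|\Delta|\ll|\Kap(u,w)|$. As $\Delta$ has width $2w$ in the direction $u$, it follows that
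\begin{equation}\label{EQN.VolD}
|D|\ll|\Kap(u,w)|\,\ell/w.
\end{equation}

A cap of $K$ of width $O(w)$ in the direction $\pm u$ can be translated into $\pm\Kap(u,O(w))$, and $\Kap(u,Cw)$ lies in a translate of $C\Kap(u,w)$ for $C\ge1$. Hence, for two of our $T_2$ vectors, both $t-t'$ and $(t+x)-(t'+x')$ lie in a bounded multiple of $\Delta$. Moreover $(x-x',y-y')\in\Gamma$ and $|y-y'|<1$, so $|u\cdot(x-x')|\le\sigma$. This proves:
\begin{enumerate}
\item[(A)] $\bar\Gamma$ has at least $T_2$ points in $CD$.
\end{enumerate}

Next suppose that $w>\eta$, so that $t$ or $t+x$ has depth at least $w$. By the definition of a gap vector, $t+\bar\Gamma$ has no point $z\in\rho K$ with $0<u\cdot(z-t)<\sigma$. Similarly $t+x+\bar\Gamma$ has no point $z\in\rho K$ with $-\sigma<u\cdot(z-t-x)<0$. By convexity, for each $l\in[l_-+w/2,\,l_+-w/2]$ the set $\rho K$ contains a ball of radius $\gg w$ centered on the hyperplane $u\cdot z=l$. Taking $l=u\cdot t+\ell/2$ or $l=u\cdot(t+x)-\ell/2$, we obtain:
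\begin{enumerate}
\item[(B)] Either $w\le\eta$, or $\bar\Gamma$ misses a translate of
\[c\{x:|x|\le w,\ |u\cdot x|\le\sigma\}.\]
\end{enumerate}
Conditions (A) and (B) do not involve $\rho$.

\emph{Step 3: The probability of (A) and (B).} Fix $w$ and apply Lemma \ref{LEM.Upper}. In its random model $u$ is uniform and independent of $\sigma$, and given $u$ and $\sigma$ the lattice $\bar\Gamma$ is random of covolume $\bar\delta$. It is enough to show that
\begin{equation}\label{EQN.Goal}
\delta\,\PP(\text{(A) and (B)})\ll T_2^{-2}
\end{equation}
for each fixed $\sigma$ and $\eta\le\delta\ll1/T_1$. We distinguish two kinds of $u$, using a small constant $c_2$.

First let $|D|\le c_2T_2\bar\delta$. Apply a linear map which makes $D$ comparable to the unit ball. Then $\bar\Gamma$ has covolume $\gg1/(c_2T_2)$, so by (S2) condition (A) forces $m(\bar\Gamma)\ge1$. By \eqref{EQN.Many} in dimension $d$, condition (A) has probability $\ll1/T_2$. These $u$ contribute $\ll\delta/T_2\ll T_2^{-2}$ to \eqref{EQN.Goal}.

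Now let $|D|>c_2T_2\bar\delta$. By \eqref{EQN.VolD} and Lemma \ref{LEM.Caps}, these $u$ have measure $\ll w^{d-1}\ell^2/(T_2\bar\delta)^2$. For each of them,
\[\PP(\text{(B)})\ll\bar\delta/(w^{d-1}\ell).\]
This follows from \eqref{EQN.Miss} if $w>\eta$. It is trivial if $w\le\eta$, since then $\bar\delta\gg\eta\ell\ge w^{d-1}\ell$. These $u$ therefore contribute $\ll\delta\ell/(\bar\delta T_2^2)\ll T_2^{-2}$, because $\ell\ll\min(1,\sigma)$.

This proves \eqref{EQN.Goal}. Summing over $h$ and $w$ gives (U$_2$), and with it Theorem \ref{THM.Convex}.\qed

We remark that Step 1 and \eqref{EQN.Many} alone give (U$_1$), with one exceptional set for all $K$ lying between two fixed balls centered at $0$. The proof of Proposition \ref{PROP.U} is uniform over such $K$. So there is a single set of $L$ of full measure on which $\gamma_2\le1$ and $\gamma_1\le k-d$ for all shapes simultaneously.

\section{Proof of Theorem \ref{THM.Cube}}\label{SEC.Cube}

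A linear change of variables in $\R^d$, compensated by a rescaling of heights, preserves $\mu$. We may therefore assume that $K$ is a translate of the unit cube. By Propositions \ref{PROP.U} and \ref{PROP.L} it is enough to prove (U$_\kappa$) for $1\le\kappa<1/\theta_d$, and (L$_\kappa$) for $\kappa=1/\theta_d$.

For a partition $\{1,\ldots,d\}=I\sqcup J$ put $a=\#I$ and $b=\#J$, and let
\[\mc C_J=\{(x,y):|x_i|<1\ (i\in I),\ \ 0<x_j<1\ (j\in J),\ \ 0<y<1\}.\]
Define $\mc C_I$ in the same way with $I$ and $J$ exchanged. We will see that many gaps force a rescaled lattice to miss both of these boxes, one for each endpoint of the gap.

\subsection{Lattices which miss one box}

For $n\ge b+1\ge2$ let $\mc C_{n,b}=(-1,1)^{n-b-1}\times(0,1)^{b+1}$. For $\omega\in\R^n$ let $\omega'$ consist of its first $n-b-1$ coordinates. For a proper subspace $V\subset\R^n$ put
\[\tau(V)=\min\{|\omega'|:\omega\in V^\perp,\ |\omega|=1\}.\]

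\begin{lemma}\label{LEM.Section}
If $\tau=\tau(V)>0$, then $n'=\dim V\ge b+1$, and there is a linear isomorphism $\phi:\R^{n'}\to V$ with
\[\phi(\mc C_{n',b})\subset\mc C_{n,b},\qquad|\det\phi|\gg\tau^b,\qquad\|\phi^{-1}\|\ll1/\tau.\]
\end{lemma}
\begin{proof}
Let $P:V\to\R^{b+1}$ be the projection to the last $b+1$ coordinates. The number $\tau$ is the sine of the least angle between $V^\perp$ and $\R^{b+1}$. So $P$ is onto, with singular values $1\ge s_1\ge\cdots\ge s_{b+1}=\tau$. Let $P^+$ be its right inverse with image orthogonal to $\ker P$, and identify $\ker P$ isometrically with $\R^{n'-b-1}$. Put $\phi(w,\zeta)=c(w+\tau P^+\zeta)$ with $c=1/(2n)$. Since $P\phi(w,\zeta)=c\tau\zeta$ and $\|\tau P^+\|=1$, the inclusion holds. The singular values of $\phi$ are $c$ and the numbers $c\tau/s_i$, which gives both estimates.
\end{proof}

The proof of the next lemma, by induction over rational hyperplanes, follows the approach of Str\"ombergsson \cite{Str} to other convex sets.

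\begin{lemma}\label{LEM.One}
Fix $0\le\lambda<n-1$. A random lattice of covolume $\delta$ misses $\mc C_{n,b}$ with probability $\ll\delta^{\lambda/b}$.
\end{lemma}
\begin{proof}
We may assume that $\delta<1$ and that $\lambda$ is close to $n-1$. If $n=b+1$ the claim follows from \eqref{EQN.Miss}. Let $n>b+1$ and put $\lambda'=\lambda-b$, so that $0\le\lambda'<n-b-1\le n-2$.

If $\Lambda$ misses $\mc C_{n,b}$, then by (G2) there is a primitive $\omega\in\Lambda^*$ with $|\omega|\ll1$. The lattice $\Lambda\cap\omega^\perp$ has covolume $\ll\delta$, and $\tau(\omega^\perp)\gg|\omega'|$. Its preimage under the map of Lemma \ref{LEM.Section} misses $\mc C_{n-1,b}$ and has covolume $\ll\delta/|\omega'|^b$. By Lemma \ref{LEM.Siegel} and induction on $n$, the probability is
\[\ll\delta\int_{|\omega|\ll1}\delta^{\lambda'/b}|\omega'|^{-\lambda'}\,d\omega\ll\delta^{\lambda/b}.\qedhere\]
\end{proof}

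\subsection{Lattices which miss two boxes}

For a subspace $V\subset\R^{d+1}$ let $\tau_J(V)$ and $\tau_I(V)$ be the values of $\tau(V)$ associated with $\mc C_J$ and $\mc C_I$. They are the minima of $|\omega_I|$ and $|\omega_J|$, respectively, over unit vectors $\omega=(\omega_I,\omega_J,\omega_y)\in V^\perp$.

\begin{lemma}\label{LEM.Two}
Let $a,b\ge1$ and fix $\kappa<d(d-1)/(ab)$. For a random lattice $\Lambda\subset\R^{d+1}$ of any covolume and $T\ge1$, the probability that
\[\Lambda\cap\mc C_I=\Lambda\cap\mc C_J=\emptyset,\qquad m(\Lambda)\ge2,\qquad\#(\Lambda\cap[-1,1]^{d+1})\ge T\]
is $\ll T^{-\kappa}$.
\end{lemma}
\begin{proof}
We may assume that $T$ is large. Then $m=m(\Lambda)\le d$, and $\Gamma(\Lambda)$ has covolume $\delta\ll1/T$. Fix $m$ and a small $\epsilon>0$, and put
\[a'=\max(a+1-m,0),\qquad b'=\max(b+1-m,0).\]
Because $m\ge2$, we have $a'+b'\le d-m$. We apply Lemma \ref{LEM.Upper}, so let $V$ be a uniformly random subspace of codimension $m$. Below, a factor with exponent $0$ is to be omitted.

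We first show that
\begin{equation}\label{EQN.Moment}
\EE\big(\tau_J^{-(1-\epsilon)a'}\,\tau_I^{-(1-\epsilon)b'}\big)\ll1.
\end{equation}
Realize $V^\perp$ as the row space of a standard Gaussian $m\times(d+1)$ matrix $G$, conditioned on $\|G\|\le1$. This conditioning is rotation invariant and has positive probability. Let $G_I$ and $G_J$ be the blocks of columns indexed by $I$ and $J$. Then $\tau_J\ge\min_{|e|=1}|eG_I|$ and $\tau_I\ge\min_{|e|=1}|eG_J|$. Using an $s$-net of $O(s^{1-m})$ points on the unit sphere of $\R^m$, we see that for $0<s\le1$ and before conditioning,
\[\PP\Big(\min_{|e|=1}|eG_I|\le s,\ \|G_I\|\le1\Big)\ll s^{a+1-m}.\]
The same holds for $G_J$ with $b$ in place of $a$. Since the two blocks are independent, \eqref{EQN.Moment} follows.

Now fix $V$, and let $\Gamma$ be a random lattice of covolume $\delta$ in $V$. Suppose that $a'+b'>0$ and put $\lambda=(1-\epsilon)(a'+b')$, so that $\lambda<\dim V-1$. By Lemmas \ref{LEM.Section} and \ref{LEM.One},
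\[\PP(\Gamma\cap\mc C_J=\emptyset)\ll(\delta^{1/b}/\tau_J)^\lambda,\qquad\PP(\Gamma\cap\mc C_I=\emptyset)\ll(\delta^{1/a}/\tau_I)^\lambda.\]
Take the geometric mean of these bounds, with weights proportional to $a'$ and $b'$. We find that $\Gamma$ misses both boxes with probability
\[\ll(\delta^{1/b}/\tau_J)^{(1-\epsilon)a'}(\delta^{1/a}/\tau_I)^{(1-\epsilon)b'}.\]
This is also trivially true if $a'=b'=0$. By \eqref{EQN.Moment} and Lemma \ref{LEM.Upper}, our event with the given $m$ has probability $\ll T^{-(1-\epsilon)f(m)}$, where
\[f(m)=m+\frac{a'}b+\frac{b'}a.\]
When $m\ge2$ increases by $1$, the sum of the last two terms falls by at most $1$, since both of them can fall only if $a,b\ge2$. Hence
\[f(m)\ge f(2)=2+\frac{a-1}b+\frac{b-1}a=\frac{d(d-1)}{ab}.\qedhere\]
\end{proof}

\subsection{The upper bound}

Fix $1\le\kappa<1/\theta_d$ and put $\eta=H^{-2}$. As before we assume that $T$ exceeds a large power of $\log H$. By \eqref{EQN.Hit}, after discarding a set of measure $\ll1/H$ we may assume that $\Lambda$ is $H$-generic and that
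\begin{enumerate}
\item[(R3)] $\Lambda$ has no non-zero vector with $|x|_\infty\le8$, $|y|\le H$ and $\min_i|x_i|\le100\eta$.
\end{enumerate}

Suppose that $\Lambda$ has at least $T$ $(\rho,\eta)$-gap vectors. For each such vector $v=(x,y)$ choose a base point $t$, and put $t'=t+x$. Let $f_i$ be the endpoint of the $i$th side of $\rho K$ nearest to $t_i$, and let $e_i$ be the dyadic number with
\[e_i\le\max(|t_i-f_i|,4\eta)<2e_i.\]
Define $f_i'$ and $e_i'$ from $t'$ in the same way, and let $h$ be dyadic with $h\le y<2h$. At least $T_1\asymp T/(\log H)^{2d+1}$ gap vectors share all of these data. Put
\[s_i=\max(e_i,e_i'),\qquad I=\{i:e_i\ge e_i'\},\qquad J=\{j:e_j<e_j'\}.\]
The differences of these $T_1$ vectors satisfy $|x_i|\le8s_i$ and $|y|\le h$. By (R3) it follows that $s_i>4\eta$ for all $i$, and hence also that $s_i\le\rho/2$.

Consider one of the vectors. For $i\in I$, the coordinate $t_i$ lies in the $i$th side of $\rho K$, at distance at least $s_i$ from both ends. For $j\in J$, moving $t_j$ inward from the end $f_j$ by any amount between $\eta$ and $s_j$ puts it inside the $j$th side. Lattice vectors for which this amount is at most $\eta$ are excluded by (R3). So for suitable signs $\epsilon_j$, the lattice misses
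\[\{|x_i|<s_i\ (i\in I),\ \ 0<\epsilon_jx_j<s_j\ (j\in J),\ \ 0<y<h\}.\]
Now argue in the same way from the point $t'$, looking downward from $v$, and use $\Lambda=-\Lambda$. For suitable signs $\epsilon_i$, the lattice misses
\[\{|x_j|<s_j\ (j\in J),\ \ 0<\epsilon_ix_i<s_i\ (i\in I),\ \ 0<y<h\}.\]
Divide each $x_i$ by $\epsilon_is_i$, and divide $y$ by $h$. The rescaled lattice, which we still call $\Lambda$, misses $\mc C_I$ and $\mc C_J$. By (S2) it has $\gg T_1$ points in $[-1,1]^{d+1}$. If $I$ or $J$ were empty then, by symmetry and (R2), it would have no non-zero point in $(-1,1)^{d+1}$. This is impossible for large $T_1$, so $a,b\ge1$.

It remains to arrange that $m(\Lambda)\ge2$. By (S1) we have $m(\Lambda)\ge1$. Suppose that $m(\Lambda)=1$, and let $\omega$ be a unit normal to $V=V(\Lambda)$. If $|\omega_I|\ge1/(4d)$, then by Lemma \ref{LEM.Section} the set $V\cap\mc C_J$ contains a ball of $V$ whose radius depends only on $d$. This contradicts (S1), as $c_0$ is small. The same applies to $\omega_J$. So $|\omega_I|,|\omega_J|<1/(4d)$, and therefore
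\[|y|\le\tfrac12|x|_\infty\quad\text{on }V.\]
Replace $h$ by $h/2$, which doubles all rescaled heights. The new lattice still misses $\mc C_I$ and $\mc C_J$. The points of $\Gamma(\Lambda)$ in $[-1,1]^{d+1}$, of which there are $\gg T_1$, all remain in that cube. If the new lattice again has $m=1$, then its short vectors were short before, so they span the same sublattice. We may then repeat the step, keeping the same points. By (R2) the process stops while $h\ge1/H$, and it stops with $m\ge2$.

Thus one of $O((\log H)^{d+1})$ fixed rescalings of the original lattice satisfies the conditions of Lemma \ref{LEM.Two}, with $\gg T_1$ in place of $T$, for some partition. Since $ab\le\lfloor d^2/4\rfloor$, this proves (U$_\kappa$).

\subsection{The lower bound}\label{SEC.CubeLower}

Translating $K$ does not change its stable gap vectors, so take $K=[0,1]^d$. We use lattices of covolume $1/T$, which are brought into $\mc X$ by multiplying heights by $T$. Choose a partition with $a=\lceil d/2\rceil$ and $b=\lfloor d/2\rfloor$, and fix $i_0\in I$ and $j_0\in J$. Put $s_J=T^{-1/b}$, $s_I=T^{-1/a}$ and $M=10d$, and fix a small $\epsilon>0$. Consider linear forms
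\[\psi_J=y+\sum_{j\in J}c_jx_j+\sum_{i\in I}c_ix_i,\qquad\psi_I=y-\sum_{i\in I}c_i'x_i+\sum_{j\in J}c_j'x_j,\]
where $c_{i_0}=c'_{j_0}=0$ and, for $i\in I$ and $j\in J$,
\[|c_j-1|\le\epsilon,\qquad|c_i|\le\epsilon s_J,\qquad|c_i'-1|\le\epsilon,\qquad|c_j'|\le\epsilon s_I.\]
Identifying forms with vectors, let $\Xi$ be the set of pairs
\[\begin{pmatrix}\omega_1\\ \omega_2\end{pmatrix}=A\begin{pmatrix}\psi_J\\ \psi_I\end{pmatrix},\qquad\Big\|A-\frac1M\begin{pmatrix}1&-1\\1&0\end{pmatrix}\Big\|\le\epsilon.\]
The $2d+2$ parameters are smooth local coordinates for $\omega$. Indeed, $\psi_J$ is the unique form in the span of $\omega_1$ and $\omega_2$ with $y$-coefficient $1$ and no $x_{i_0}$ term, and similarly for $\psi_I$. Hence $|\Xi|\asymp s_J^{a-1}s_I^{b-1}$. Up to errors $O(\epsilon)$ in the coefficients,
\[\omega_1=\frac1M\sum_{i=1}^dx_i,\qquad\omega_2=\frac1M\Big(y+\sum_{j\in J}x_j\Big).\]

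In $V=\omega^\perp$ define
\begin{align*}
D_J&=\{(x,y)\in V:|x|_\infty\le1,\ x_j\ge-\epsilon s_J\ (j\in J),\ y>0\},\\
D_I&=\{(x,y)\in V:|x|_\infty\le1,\ x_i\ge-\epsilon s_I\ (i\in I),\ y<0\}.
\end{align*}
On $D_J$ the equation $\psi_J=0$ forces $|x_j|\ll\epsilon s_J$ for all $j\in J$. The projection $V\to\R^J$ has a bounded right inverse, so $D_J$ lies in a symmetric convex subset of $V$ of volume $\ll(\epsilon s_J)^b\le\epsilon/T$. The same bound holds for $D_I$, and these implied constants do not depend on $\epsilon$. By \eqref{EQN.Hit}, the lattice $\Gamma_\omega$ misses both sets with probability at least $1/2$. By Lemma \ref{LEM.Lower}, with probability
\[\gg T^{-2}s_J^{a-1}s_I^{b-1}=T^{-1/\theta_d}\]
there is a primitive $\omega\in\Xi$ in $\Lambda^*$ such that $\Gamma=\Lambda\cap V$ misses $D_I\cup D_J$ and has covering radius at most $\epsilon$.

For such a lattice let $\Lambda_1$ be the coset of $\Gamma$ on which $\omega_1=0$ and $\omega_2=1$. Every point of $\Lambda$ with $|x|_\infty\le1$ and $0<y<M$ has $|\omega_1|<1$ and $-1<\omega_2<2$, so it lies in $\Gamma\cup\Lambda_1$. The coset $\Lambda_1$ has $\gg T$ points $v=(x,y)$ within $O(\epsilon)$ of the point
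\[x_i=-\frac1{2a}\ \ (i\in I),\qquad x_j=\frac1{2b}\ \ (j\in J),\qquad y=M-\frac12.\]
For each of these, take any $t$ with
\[0<t_j<\epsilon s_J\ \ (j\in J),\qquad0<t_i+x_i<\epsilon s_I\ \ (i\in I).\]
Then $t,t+x\in K$. Suppose that $v'\in\Lambda$ lies in $(K-t)\times(0,y)$. If $v'\in\Gamma$ then $v'\in D_J$, and if $v'\in\Lambda_1$ then $v'-v\in\Gamma\cap D_I$. Both are impossible, so $t$ is a base point for $v$. These base points contain a ball of radius $\gg1/T$. This proves (L$_{1/\theta_d}$) and completes the proof of Theorem \ref{THM.Cube}.\qed

\section{Proof of Theorem \ref{THM.Lower}}

By Proposition \ref{PROP.L} it is enough to prove (L$_d$) for every $K$, and (L$_\kappa$) with $\kappa=(3d-1)/(d-1)$ for a simplex of odd dimension. In both cases $\epsilon$ is a small fixed number.

\subsection{General convex sets}

We use a quantitative version of the construction of Haynes and Marklof \cite[Section 2]{HM}, in which one short vector produces a progression of gaps.

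Let $z_0$ be a point of the closure of $K$ farthest from the origin, and choose coordinates in which the first basis vector $e_1$ is orthogonal to $z_0$. Chords of $K$ parallel to $e_1$ become arbitrarily short near $z_0$. So there is a closed segment $Z$ in the interior of $K$ such that the chords in the direction $e_1$ through its two endpoints have different lengths.

Put $M=10\diam K$. Let $\Xi$ be the $\epsilon$-neighborhood of the $d$-tuple of forms
\[\big((y-x_1)/M,\ x_2/M,\ \ldots,\ x_d/M\big).\]
By Lemma \ref{LEM.Lower}, with probability $\gg T^{-d}$ the dual of a random lattice $\Lambda$ of covolume $1/T$ contains a primitive $\omega\in\Xi$. Then $\Gamma=\Lambda\cap\omega^\perp$ is generated by a vector $(\delta e,\delta')$, where $e=e_1+O(\epsilon)$ is a unit vector and $\delta\asymp\delta'\asymp1/T$.

Let $\Lambda_1$ be the coset of $\Gamma$ on which $\omega=(1,0,\ldots,0)$. It projects to a progression of step $\delta$ on a line $w+\R e$, where $|w|=O(\epsilon)$. For bounded $\ell$, its point above $w-\ell e$ has height $M-\ell+O(\epsilon)$. As in Section \ref{SEC.CubeLower}, every point of $\Lambda$ in $(K-K)\times(0,3M/2)$ lies in $\Gamma\cup\Lambda_1$. By convexity, a vector $(x,y)\in\Lambda_1$ with $0<y<3M/2$ is therefore a $(1,0)$-gap vector with base point $t$ provided that
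\begin{equation}\label{EQN.Exit}
t\in K,\qquad t+\delta e\notin K,\qquad t+x\in K,\qquad t+x-\delta e\notin K.
\end{equation}

For $z\in Z$, let $P(z)$ and $P'(z)$ be the points at which the rays $z+\R_{>0}e$ and $z+w-\R_{>0}e$ leave $K$. Then $P'(z)-P(z)=w-\ell(z)e$, with $\ell$ continuous. For small $\epsilon$ the values of $\ell$ fill an interval of length $\gg1$, by our choice of $Z$. So $\gg T$ vectors $(x,y)\in\Lambda_1$ have $x=w-(\ell(z)-\delta)e$ for some $z\in Z$. For such a vector put $t=P(z)-\delta e/2$, so that $t+x=P'(z)+\delta e/2$. The points $z$ and $z+w$ are at distance $\gg1$ from $\partial K$. By convexity, \eqref{EQN.Exit} then holds throughout a ball of radius $\gg\delta$ about $t$. This proves (L$_d$).

\subsection{Simplices}

Let $d=2a-1$. Identify $\R^d$ with the hyperplane $\sum x_i=0$ in $\R^{2a}$, and $K$ with $\{x_i\ge0,\ \sum x_i=1\}$. Divide the coordinates into two sets $I$ and $J$ of size $a$, and write $\Sigma(x)=\sum_{j\in J}x_j=-\sum_{i\in I}x_i$. We use lattices of covolume $1/h$, with $h$ large, and put $s=h^{-1/a}$, $T=hs$ and $M=10d$. Let $\Xi$ be the set of forms
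\[\omega=A\big(y+c\,\Sigma(x)+\psi(x)\big),\qquad|A-1/M|\le\epsilon,\quad|c-1|\le\epsilon,\]
where $\psi$ is a form orthogonal to $\Sigma$ of norm at most $\epsilon s$. Then $|\Xi|\asymp s^{d-1}$.

Define $D_I,D_J\subset\omega^\perp$ as in Section \ref{SEC.CubeLower}, with $s_I=s_J=s$. For the same reason as there, each lies in a symmetric convex set of volume $\ll(\epsilon s)^a\le\epsilon/h$. Let $Q$ be the convex subset of the hyperplane $\omega=1$ on which
\[x_i\in\Big(-\frac2a,-\frac1{2a}\Big)\ \ (i\in I),\qquad x_j\in\Big(\frac1{2a},\frac2a\Big)\ \ (j\in J),\]
and $\epsilon s/2<1-\Sigma(x)<\epsilon s$. Its volume is $\asymp s$.

By \eqref{EQN.Miss}, with probability $1-O(1/T)$ the lattice $\Gamma_\omega$ meets every translate in $\omega^\perp$ of a fixed small multiple of $Q$. In that case, by John's theorem and the remark after Lemma \ref{LEM.Lower}, it has $\gg T$ points in every such translate of $Q$. By \eqref{EQN.Hit} and Lemma \ref{LEM.Lower}, with probability
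\[\gg h^{-1}s^{d-1}=T^{-(3d-1)/(d-1)}\]
there is a primitive $\omega\in\Xi\cap\Lambda^*$ such that $\Lambda\cap\omega^\perp$ misses $D_I\cup D_J$ and $Q$ contains $\gg T$ points of $\Lambda$.

Let $v=(x,y)$ be one of these points, and note that $0<y<M$. Consider the $t$ with $\sum t_i=1$ for which the numbers $t_j$ $(j\in J)$ and $t_i+x_i$ $(i\in I)$ are all positive. These numbers add up to $1-\Sigma(x)$. So each is less than $\epsilon s$, and the admissible $t$ contain a ball of radius $\gg s$. For each such $t$ we have $t,t+x\in K$. A point $v'\in\Lambda$ in $(K-t)\times(0,y)$ would have $\omega(v')\in\{0,1\}$, giving $v'\in D_J$ or $v'-v\in D_I$, which is impossible. Since $s\ge1/T$, this proves (L$_\kappa$) with $\kappa=(3d-1)/(d-1)$, and completes the proof of Theorem \ref{THM.Lower}.\qed

\end{document}
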